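# Suslin homology in negative weights and finite generation of K₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in characteristic p, finite generation of K₀ implies that motivic homology of negative weight is torsion in all degrees. In particular, it implies the Bass–Tate conjecture and the birational invariance of rational Suslin homology of smooth schemes. We also give a criterion for Geisser's Conjecture P₀ which involves only zero-cycles modulo rational equivalence.

## 1. Introduction

Let X be a scheme over a finite field k of characteristic p. Its motivic homology is

$$H_i(X,\mathbb Q(n))=\operatorname{Hom}_{DM(k,\mathbb Q)}(\mathbb Q(n)[i],M(X)),$$

and for n = 0 this is rational Suslin homology H_i^S(X,ℚ). The main conjectures on Suslin homology in Geisser's paper [G1] depend on the following special cases of Parshin's conjecture.

**Conjecture Pₙ.** *If X is smooth and projective, then H_i(X,ℚ(n)) = 0 for i ≠ 2n.*

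Assuming resolution of singularities, Geisser proves that P₀ is equivalent to finite generation of Suslin homology and to his integral Kato conjecture. He also proves that P₋₁ implies birational invariance of rational Suslin homology.

This paper falls short of proving these conjectures. It shows that they follow from statements about ordinary Chow groups, in which no higher K-group occurs. For X smooth, projective and geometrically connected over 𝔽_q, put

$$A(X)=CH_0(X_{\mathbb F_q(X)})/\mathrm{torsion}.$$

The Frobenius endomorphism F of X acts on A(X) by push-forward. Consider the following Mordell–Weil type hypothesis.

**(MW_d)** *For every such X of dimension at most d, over every finite field of characteristic p, the group A(X) has finite rank and has no non-zero element divisible by all powers of p.*

This hypothesis holds if K₀(X×X) is finitely generated for all these X (Lemma 3.1). It is therefore a consequence of the degree zero case of Bass's conjecture.

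**Theorem 1.1.** *Assume (MW_d), and let X be smooth of dimension at most d over a finite field of characteristic p.*

*a) H_i(X,ℚ(n)) = 0 for all i and all n < 0.*

*b) For every dense open U ⊂ X, the map H_i^S(U,ℚ) → H_i^S(X,ℚ) is an isomorphism for all i.*

*c) If X is projective and m > dim X, then H^j(X,ℤ(m)) is finite for all j.*

**Corollary 1.2.** *Assume (MW_d), and let L be a field of transcendence degree e ≤ d over 𝔽_p. Then H^j(L,ℚ(m)) = 0 for all j and all m > e. In particular, K_m^M(L) is torsion for m > e.*

Thus Bass's conjecture for K₀ alone implies the Bass–Tate conjecture [BT] in characteristic p. In weight zero we need one more hypothesis, which I have not been able to remove.

**Theorem 1.3.** *Let X be smooth, projective and geometrically connected of dimension d, and assume (MW_{d−1}). If F − 1 is surjective on the degree zero part of A(X)_ℚ, then H_i^S(X,ℚ) = 0 for i ≠ 0.*

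*In particular, Conjecture P₀ holds if K₀ of all smooth projective schemes is finitely generated and no A(X) contains a non-zero F-invariant class of degree zero.*

For a curve, the surjectivity of F − 1 comes from Lang's isogeny of the Jacobian.

The use of a polynomial equation for Frobenius to kill K-groups is due to Soulé [S]. Geisser [G2] and Kahn [K1] developed it, assuming Tate's conjecture together with Beilinson's conjecture or finite dimensionality of motives. The passage from the generic point to a decomposition of the diagonal is the method of Bloch and Srinivas [BS]. Our proofs are a short combination of these two ideas.

It is well known that finite generation of *all* K-groups implies the vanishing statements of Theorem 1.1, because the groups in question are p-divisible [GL]; see the survey [K2]. The point here is that K₀ suffices. For other finite generation conjectures see [G3]. For the open question whether Bass's conjecture implies Parshin's, see [T, §8].

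*Notation.* Schemes are separated and of finite type over a finite field of characteristic p. A connected smooth projective scheme is always viewed over its own field of constants 𝔽_q, and F is its q-th power Frobenius endomorphism. This choice of base field does not affect its motivic homology.

## 2. Motivic homology

For X smooth and projective of pure dimension d, duality gives

$$H_i(X,\mathbb Q(n))\cong H^{2d-i}(X,\mathbb Q(d-n)).\tag{1}$$

We use the following standard facts.

a) Chow motives embed into DM(k,ℚ) [V]. If Y is smooth and projective of dimension d − c, then

$$\operatorname{Hom}(M(Y)(c)[2c],M(X))=CH_d(Y\times X)_{\mathbb Q}.$$

b) If Z is a smooth closed subscheme of pure codimension c in a smooth scheme V, there is an exact triangle [V]

$$M(V-Z)\to M(V)\to M(Z)(c)[2c].$$

c) Every integral projective scheme admits a surjective, generically finite map from an integral smooth projective scheme [dJ].

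d) For smooth X over 𝔽_q, the map F^* is multiplication by q^m on H^j(X,ℚ(m)). Indeed, F^* is the Adams operation ψ^q on K-theory; see [S].

**Lemma 2.1.** *If X is connected, smooth and projective, then F_* is multiplication by qⁿ on H_i(X,ℚ(n)).*

*Proof.* Since F is finite and flat of degree q^d, we have F_*F^* = q^d. By (1) and d), F^* = q^{d−n} on this group. □

**Lemma 2.2.** *Let X be connected, smooth and projective of dimension d. Let Γ ∈ CH_d(X×X)_ℚ be supported on D×X for a proper closed subset D ⊂ X. Then Γ is a finite sum of compositions*

$$M(X)\to M(Y)(c)[2c]\to M(X),$$

*where c ≥ 1 and Y is connected, smooth and projective of dimension d − c. In particular, the action of Γ on H_i(X,ℚ(n)) factors through a finite sum of groups H_{i−2c}(Y,ℚ(n−c)).*

*Proof.* We may assume that Γ = [Z] with Z integral. Let W be the image of Z under the first projection, and let c ≥ 1 be its codimension. Choose Y → W as in c), and let f : Y → X be the induced map.

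Since Z dominates W, the map Y ×_W Z → Z is surjective and generically finite. Let Z′ ⊂ Y×X be a reduced irreducible component of Y ×_W Z which dominates Z. It has dimension d, and

$$[Z']\circ{}^t\Gamma_f=(f\times1)_*[Z']=a[Z]$$

for some integer a > 0. The transposed graph is a map M(X) → M(Y)(c)[2c], and [Z′] is a map M(Y)(c)[2c] → M(X). □

For e ≥ 0, let 𝒯_e be the thick subcategory of DM(k,ℚ) generated by the motives M(Y)(c), where c ≥ 0, Y is smooth and projective, and dim Y + c ≤ e. Put 𝒯₋₁ = 0.

**Lemma 2.3.** *Let V be smooth of dimension at most e. Then M(V) ∈ 𝒯_e. If U ⊂ V is dense and open, then the cone of M(U) → M(V) lies in 𝒯_{e−1}(1).*

*Proof.* We use induction on e. Since k is perfect, V − U has a stratification by smooth schemes of codimension at least one. The triangles b) and the induction hypothesis give the second statement.

It therefore suffices to prove the first statement for one dense open subscheme of V, and we may assume that V is connected. By c) we can find a dense open U ⊂ V and a finite flat surjection U′ → U, with U′ open and dense in a smooth projective scheme. The second statement gives M(U′) ∈ 𝒯_e. The transpose of U′ → U makes M(U) a direct summand of M(U′). □

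## 3. Zero-cycles over the function field

Let X be connected, smooth and projective of dimension d, with function field K. Restriction to the generic point of the first factor gives a surjection

$$\rho:CH_d(X\times X)\to CH_0(X_K).$$

Its kernel consists of the classes supported on D×X for some proper closed D ⊂ X, and

$$\rho(F\circ\Gamma)=F\rho(\Gamma).$$

Write δ = ρ(Δ) for the image of the diagonal.

**Lemma 3.1.** *If K₀(X×X) is finitely generated, then so is A(X).*

*Proof.* The map from CH_d(X×X) to the corresponding graded piece of the topological filtration on K₀(X×X) is surjective with torsion kernel [F, 15.1.5, 15.3.6]. Hence CH_d(X×X)/torsion is finitely generated, and it surjects onto A(X). □

**Proposition 3.2.** *Let n ≤ 0. Suppose that H_j(Y,ℚ(m)) = 0 for all j, all m < n, and all smooth projective Y of dimension less than d.*

*a) If δ ∈ (F − qⁿ)A(X)_ℚ, then H_i(X,ℚ(n)) = 0 for all i.*

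*b) Let n = 0, and let x ∈ CH₀(X)_ℚ have degree one. If δ − x_K ∈ (F − 1)A(X)_ℚ, then H_i^S(X,ℚ) = 0 for i ≠ 0.*

*Proof.* a) Write δ = (F − qⁿ)ρ(Γ). Then

$$\Delta=(F-q^n)\circ\Gamma+\Gamma'$$

in CH_d(X×X)_ℚ, with Γ′ supported on some D×X. On H_i(X,ℚ(n)), the first summand acts as zero by Lemma 2.1. The second acts as zero by Lemma 2.2 and the hypothesis. Since Δ acts as the identity, the group vanishes.

b) In the same way we obtain

$$\Delta=[X]\times x+(F-1)\circ\Gamma+\Gamma',$$

and the last two summands act as zero on H_i^S(X,ℚ). The first factors through H_i^S(Spec 𝔽_q,ℚ), which vanishes for i ≠ 0. □

**Lemma 3.3.** *Suppose that A(X) has finite rank and has no non-zero element divisible by all powers of p. Then F − qⁿ is bijective on A(X)_ℚ for every n < 0.*

*Proof.* Since A(X)_ℚ is finite dimensional, it suffices to prove injectivity. Let z lie in the kernel. After multiplying by an integer we may assume that z ∈ A(X). Put r = −n > 0. Then z = q^r Fz, and so

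$$z=q^{rs}F^sz\qquad\text{for all }s\ge1.$$

As F preserves A(X), the element z is divisible by all powers of p. Hence z = 0. □

## 4. Finite base fields

### 4.1. Negative weights

*Proof of Theorem 1.1 a), b).* First let X be connected, smooth and projective. We use induction on its dimension. For n < 0, the hypothesis of Proposition 3.2 is empty in dimension zero, and it holds by induction in general. Lemma 3.3 and Proposition 3.2 a) then give H_i(X,ℚ(n)) = 0.

It follows that

$$\operatorname{Hom}(\mathbb Q(n)[i],N)=0\qquad\text{for all }N\in\mathcal T_d,\ n<0,\ i\in\mathbb Z.\tag{2}$$

Indeed, for a generator N = M(Y)(c) this group is H_i(Y,ℚ(n−c)).

Part a) now follows from Lemma 2.3. For b), the cone of M(U) → M(X) has the form N(1) with N ∈ 𝒯_{d−1}. By (2),

$$\operatorname{Hom}(\mathbb Q[i],N(1))=\operatorname{Hom}(\mathbb Q(-1)[i],N)=0.\qquad\square$$

Without the condition on divisibility, the argument still excludes all but finitely many weights.

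**Proposition 4.1.** *Suppose that A(Y) has finite rank for all connected smooth projective Y of dimension at most d. For each such Y there is an integer n(Y) such that H_i(Y,ℚ(n)) = 0 for all i and all n ≤ n(Y).*

*Proof.* We use induction on dim Y. Choose a non-zero polynomial P ∈ ℚ[T] with P(F)δ = 0. The correspondence P(F) lies in the kernel of ρ.

By Lemmas 2.1 and 2.2, multiplication by P(qⁿ) on H_i(Y,ℚ(n)) factors through a finite sum of groups H_{i−2c}(Y′,ℚ(n−c)). The schemes Y′ have smaller dimension than Y and do not depend on i or n. For n sufficiently negative these groups vanish, and P(qⁿ) ≠ 0. □

### 4.2. Weight zero

*Proof of Theorem 1.3.* By Theorem 1.1 a) in dimension less than d, the hypothesis of Proposition 3.2 holds for n = 0. The class δ − x_K has degree zero, so Proposition 3.2 b) gives the first statement.

For the second statement, Lemma 3.1 gives (MW_d) for every d. The degree zero part of A(X)_ℚ is then finite dimensional, and F − 1 is injective on it by assumption. Hence F − 1 is surjective. □

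### 4.3. Integral coefficients

*Proof of Theorem 1.1 c).* We may assume that X is connected. Let e = dim X and m > e. By part a) and (1), H^j(X,ℚ(m)) = 0 for all j. Therefore

$$H^j(X,\mathbb Z(m))\cong H^{j-1}(X,\mathbb Q/\mathbb Z(m)).$$

By [GL], ℤ/p(m) is a shift of the sheaf of logarithmic m-forms. This sheaf is zero because m > e, so the p-part vanishes.

Let l ≠ p. The norm residue theorem, in its Beilinson–Lichtenbaum form [V2], identifies ℤ/l^r(m) with τ_{≤m}Rε_*μ_{l^r}^{⊗m}, where ε is the map from the étale to the Zariski site. Affine open subschemes of X have l-cohomological dimension at most e + 1 ≤ m, so the truncation has no effect. We obtain

$$H^j(X,\mathbb Z(m))\cong\bigoplus_{l\ne p}H^{j-1}_{\text{ét}}(X,\mathbb Q_l/\mathbb Z_l(m)).\tag{3}$$

By Deligne [D], the characteristic polynomial P_a of geometric Frobenius on H^a(X̄,ℚ_l) has integer coefficients independent of l, and its roots have absolute value q^{a/2}. Since a ≤ 2e < 2m, the integer P_a(q^m) is non-zero. The Hochschild–Serre spectral sequence now shows that all groups H^b_{ét}(X,ℤ_l(m)) are finite. In particular, the summand for l in (3) is the finite group H^j_{ét}(X,ℤ_l(m)).

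The same spectral sequence shows that this summand vanishes if H^*(X̄,ℤ_l) is torsion free and l divides none of the integers P_a(q^m). By Gabber's theorem [Ga], this is the case for almost all l. Hence (3) is finite. □

## 5. Milnor K-theory

*Proof of Corollary 1.2.* Let m > e. We claim that

$$\operatorname{Hom}(N,\mathbb Q(m)[j])=0\qquad\text{for all }N\in\mathcal T_e,\ j\in\mathbb Z.$$

For a generator N = M(Y)(c), this group is H^j(Y,ℚ(m−c)). Since m − c > e − c ≥ dim Y, it vanishes by (1) and Theorem 1.1 a). This proves the claim.

By Lemma 2.3, H^j(V,ℚ(m)) = 0 for every smooth V of dimension at most e. The field L is a filtered colimit of smooth 𝔽_p-algebras of dimension at most e, and motivic cohomology commutes with such colimits. Hence H^j(L,ℚ(m)) = 0. Finally, H^m(L,ℤ(m)) ≅ K_m^M(L) by [NS]. □

The proof uses only varieties of dimension at most e. It therefore gives the following statement, which has no hypothesis.

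**Corollary 5.1.** *Suppose that K_m^M(L) is not torsion for some field L of transcendence degree e < m over 𝔽_p. Then there is a connected smooth projective X of dimension at most e such that A(X) has infinite rank or contains a subgroup isomorphic to ℤ[1/p]. In either case, K₀(X×X) is not finitely generated.*

*Proof.* By Corollary 1.2, hypothesis (MW_e) fails. In a torsion free group, a non-zero element divisible by all powers of p lies in a subgroup isomorphic to ℤ[1/p]. The last statement is Lemma 3.1. □

## References

[BT] H. Bass, J. Tate, *The Milnor ring of a global field*, Lecture Notes in Math. 342 (1973).

[BS] S. Bloch, V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983).

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996).

[D] P. Deligne, *La conjecture de Weil I*, Publ. Math. IHÉS 43 (1974).

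[F] W. Fulton, *Intersection Theory*, Springer.

[Ga] O. Gabber, *Sur la torsion dans la cohomologie l-adique d'une variété*, C. R. Acad. Sci. Paris 297 (1983).

[G1] T. Geisser, *On Suslin's singular homology and cohomology*, arXiv:0912.1168.

[G2] T. Geisser, *Tate's conjecture, algebraic cycles and rational K-theory in characteristic p*, K-Theory 13 (1998).

[G3] T. Geisser, *Finite generation conjectures for cohomology over finite fields*, arXiv:1103.5544.

[GL] T. Geisser, M. Levine, *The K-theory of fields in characteristic p*, Invent. Math. 139 (2000).

[K1] B. Kahn, *Équivalences rationnelle et numérique sur certaines variétés de type abélien sur un corps fini*, Ann. Sci. École Norm. Sup. 36 (2003).

[K2] B. Kahn, *Algebraic K-theory, algebraic cycles and arithmetic geometry*, in Handbook of K-theory, Springer (2005).

[NS] Yu. Nesterenko, A. Suslin, *Homology of the general linear group over a local ring, and Milnor's K-theory*, Math. USSR Izv. 34 (1990).

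[S] C. Soulé, *Groupes de Chow et K-théorie de variétés sur un corps fini*, Math. Ann. 268 (1984).

[T] B. Totaro, *Adjoint functors on the derived category of motives*, arXiv:1502.05079.

[V] V. Voevodsky, *Triangulated categories of motives over a field*, Ann. of Math. Studies 143 (2000).

[V2] V. Voevodsky, *On motivic cohomology with ℤ/l-coefficients*, Ann. of Math. 174 (2011).
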